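\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chf}{\mathbf{1}}
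\newcommand{\sch}{Schr\"odinger}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Constrained bridges and uniqueness of Kyle equilibria]{Constrained Schr\"odinger bridges and uniqueness of equilibrium in the Kyle--Back model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kyle--Back model with quadratic trading costs has exactly one equilibrium, namely the solution of a Schr\"odinger problem with a causality constraint. The insider's information flow is arbitrary, default may be public, prices may depend on the whole history, and the asset values need only be square integrable. When market makers observe only the order flow, the constraint is inactive precisely for static information, prices converge in $L^2$ as the cost $\eps$ vanishes, and the value of information converges at the sharp universal rate $\sqrt\eps$. We also prove that the classical model without costs has only one equilibrium.
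\end{abstract}

\maketitle

\section{Introduction}
This paper develops the link between insider trading and \sch\ bridges that was found by Acciaio and \c{C}etin \cite{AC}. They take an equilibrium that is already known and identify its law with a bridge. We use a constrained \sch\ problem to construct the equilibrium and to prove that there is no other. The argument needs neither a Markov structure nor an explicit formula.

We first review the models and what is known about them.

\medskip
\paragraph*{\bf The Kyle--Back model with trading costs}
In the model of Kyle \cite{Kyle} and Back \cite{Back}, noise traders submit a Brownian demand $B$ and an insider trades at rate $\alpha$. Market makers see $Y=B+\int\alpha\,dt$ and quote the conditional expectation $p$ of the asset value $V$. Taking the pricing rule as given, the insider maximises
\[
\E\int_0^1\Big((V-p_t)\cdot\alpha_t-\frac\eps2|\alpha_t|^2\Big)dt .
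\]
The classical case is $\eps=0$; see \cite{BCEL} for several assets. For $\eps>0$, \c{C}etin \cite{Cetin} constructed an equilibrium with a Markovian pricing rule, for one asset whose value the insider knows at time zero.

Three results of \cite{AC} concern us. Suppose that the insider knows the terminal value of a killed diffusion, and that the target law has a continuous density whose logarithm grows subquadratically. Then the bridge obtained by steering the demand alone coincides with the unconstrained \sch\ bridge \cite[Theorems 4.6 and 5.3]{AC}. These bridges converge weakly when the target concentrates on the diagonal \cite[Theorem 6.2]{AC}. In the model of \cite{Cetin}, the value of information converges as $\eps\to0$ \cite[Corollary 6.4]{AC}.

\medskip
\paragraph*{\bf Including dynamic signals and default}
When the insider learns gradually, or default is public, frictionless equilibria have been constructed for particular Gaussian or diffusion signals \cite{BP,Dan,CCD,CC}. Chhaibi, Ekren, Noh and Vy \cite{CENV} pointed out that the coupling of signal and demand has to be causal, in the sense of \cite{Las,ABZ}, and that this limits methods based on terminal values. Ekren, Nikitopoulos and Vy \cite{ENV} use a variational problem inspired by causal transport in a Gaussian model with stochastic liquidity. Backhoff, Bayraktar, Ekren and Zitridis \cite{BBEZ} characterise the value of causal transport from a finite Markov chain to a diffusion. We know of no existence theorem for a general information flow.

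\medskip
\paragraph*{\bf The uniqueness question}
In continuous time, uniqueness is known within parametrised classes of pricing rules \cite{Back,Cho}. Qiao and Zhang \cite{QZ} allow general rules. They obtain uniqueness for a short horizon and a finitely valued $V$, under an assumption on the cost that bounds the optimal trading rate. They note that the question is unresolved for Back's model \cite[Remark 2.3]{QZ}. Monteiro and Tourky \cite{MT} recently settled the one-period Gaussian model.

\medskip
\paragraph*{\bf Main contributions}
We allow any number of assets, any $V\in L^2$, any information flow for the insider, and path-dependent pricing rules. We minimise entropy over the causal laws under which the demand is a Brownian motion for the market makers. Theorem~\ref{t:main} states that, for every $\eps>0$, the minimiser is an equilibrium and is the only one. In particular, inconspicuous trading is a conclusion and not an assumption. Public information, such as a default time, is allowed.

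For the remaining results on equilibria, market makers observe only the demand. Theorem~\ref{t:equiv} shows that the constrained and unconstrained bridges agree if and only if the insider knows $V$ immediately. The equivalence in \cite{AC} is therefore specific to static information. Theorem~\ref{t:limit} shows that, for every information flow, prices converge in $L^2$, uniformly in time, to a fully revealing price $p^0$. The values $\cS_\eps$ satisfy
\[
0\le \cS_0-\cS_\eps\le C\,d^{3/4}\sqrt{\eps\,\|V-\E V\|_2},
\]
where $d$ is the number of assets, and this bound is sharp up to the universal constant $C$. Every frictionless equilibrium uses the rule $p^0$ (Theorem~\ref{t:zero}). In the classical model, Back's equilibrium is the only one (Theorem~\ref{t:back}). Finally, in the diffusion setting of \cite{AC}, Propositions~\ref{p:equiv} and~\ref{p:conv} remove the regularity assumptions on the target and give convergence in total variation before the terminal time.

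The proofs rest on two bounds. An inconspicuous strategy earns the same amount against every pricing rule. Against its own rational price, no strategy earns more than the inconspicuous one obtained by passing to the innovation process. Proving uniqueness by saturating a universal bound has one-period precedents in \cite{RV,MT}, and maximal covariance with a Brownian motion appears in De Meyer's repeated games \cite{DM}.

Our method needs the cost to be quadratic, so it does not cover the costs in \cite{QZ}, and all strategies are absolutely continuous. We do not treat the limit $\eps\to0$ with public information. For dynamic signals, we do not prove that the joint law of the demand and the entire signal converges.

\medskip
\paragraph*{\bf Organization of the paper}
Section~\ref{s:setup} describes the model. Section~\ref{s:main} identifies equilibria with constrained bridges, and Section~\ref{s:equiv} compares these with unconstrained ones. Section~\ref{s:limit} treats vanishing costs and Section~\ref{s:zero} the frictionless model. A tracking lemma used in Section~\ref{s:limit} is proved in Section~\ref{s:track}.

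\section{Strategies, entropy and setup}\label{s:setup}
Let $\sE$ be a Polish space with Borel $\sigma$-field $\cZ$ and a probability measure $\sm$. It carries two filtrations $\cN_t\subset\cZ_t\subset\cZ$, the public and the private information, and the asset value $V\in L^2(\sm;\bbR^d)$. Let $\bbW$ be Wiener measure on the space $C_0([0,1];\bbR^d)$ of continuous paths started at $0$, and let $\gamma$ be the standard normal law on $\bbR^d$. We work on $\Omega=\sE\times C_0([0,1];\bbR^d)$, with coordinates $(Z,Y)$ and reference measure $R=\sm\otimes\bbW$. Put
\[
\cF_t=\sigma(Y_s:s\le t),\qquad \cM_t=\cN_t\vee\cF_t,\qquad \cG_t=\cZ_t\vee\cF_t,\qquad \bar\cG_t=\cZ\vee\cF_t .
\]
Thus $\bbM=(\cM_t)$ is the market makers' filtration and $\bbG=(\cG_t)$ is the insider's. Filtrations are augmented whenever stochastic calculus requires it. The information structure of \cite{AC} is $\cZ_t=\sigma(Z_1,Z_s:s\le t)$ for a diffusion $Z$. Public default corresponds to $\cN_t$ being generated by a default indicator.

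A probability $P$ on $\Omega$ is \emph{causal} if $Z\sim\sm$ and
\begin{equation}\label{e:causal}
\E^P[\xi\chf_A]=\E^P\big[\E^\sm[\xi|\cZ_t]\chf_A\big]
\end{equation}
for all $t$, all $A\in\cF_t$ and all bounded $\cZ$-measurable $\xi$. Equivalently, $\cG_t$ and $\cZ$ are conditionally independent given $\cZ_t$. Condition \eqref{e:causal} is linear in $P$. We write $H(P|R)$ for relative entropy, and $\langle\cdot,\cdot\rangle_P$ and $\|\cdot\|_P$ for the inner product and norm of $L^2(dt\otimes P)$.

\begin{definition}\label{d:eq}
A \emph{strategy} is a causal law $P$ under which $Y=B+\int_0^\cdot\alpha_tdt$ on $[0,1)$. Here $B$ is a $\bar\bbG$-Brownian motion, and the \emph{rate} $\alpha$ is $\bbG$-predictable with $\int_0^T|\alpha_t|dt<\infty$ a.s.\ for $T<1$. We denote by $\cA$ the set of strategies with $\|\alpha\|_P<\infty$.

A \emph{pricing rule} is an $\bbM$-predictable process $p$ with $\int_0^1|p_t|^2dt<\infty$ $R$-a.s. A strategy is \emph{admissible} for $p$ if its gain $g_t=\int_0^t(V-p_s)\cdot\alpha_sds$ is defined for $t<1$, has a finite limit $g_1$, and is bounded below by an integrable random variable. In that case we set
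\[
J_\eps(P,p)=\E^P[g_1]-\tfrac\eps2\|\alpha\|_P^2 ,
\]
omitting the last term if $\eps=0$. Otherwise $J_\eps(P,p)=-\infty$.

The insider chooses from $\cA$ if $\eps>0$, and from all strategies if $\eps=0$. A pair $(p,P)$ is an \emph{equilibrium} if $P$ maximises $J_\eps(\cdot,p)$ and $p_t=\E^P[V|\cM_t]$ $P$-a.s.\ for a.e.\ $t$.
\end{definition}

The lower bound on gains excludes doubling strategies, as in \cite{ENV}. Optimality is required ex ante. Since strategies can be pasted along events in $\cZ_0$, an optimal strategy with finite value is also optimal conditionally on $\cZ_0$.

\begin{lemma}\label{l:ent}
\begin{enumerate}
\item On a filtered probability space, let $Z'\sim\sm$ be known at time zero, and let $X=B+\int\beta\,dt$ with $B$ a Brownian motion and $\beta$ predictable. Then the law of $(Z',X)$ has entropy at most $\frac12\E\int_0^1|\beta_t|^2dt$ relative to $R$.
\item A law $P\ll R$ with $Z\sim\sm$ is causal if and only if its density process $D$ in $\bar\bbG$ is $\bbG$-adapted, up to $R$-null sets.
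\item $\cA$ is the convex set of causal laws with $H(P|R)<\infty$. On $\cA$ we have $H(P|R)=\frac12\|\alpha\|_P^2$ and $\E^P[V\cdot Y_1]=\langle V,\alpha\rangle_P$.
\item If $P\in\cA$ and $\tau\le 1$ is a $\bbG$-stopping time, then $P^\tau:=D_\tau R$ belongs to $\cA$, has rate $\alpha\chf_{[0,\tau]}$, and agrees with $P$ on $\bar\cG_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is the classical entropy bound \cite{Fol,Leh}, applied conditionally on $Z'$. The same references show that if $Z\sim\sm$ and $H(P|R)<\infty$, then $Y$ has a $\bar\bbG$-drift $\alpha$, given by $d\langle D,Y\rangle=D\alpha\,dt$, and $H(P|R)=\frac12\|\alpha\|_P^2$.

Since $\E^R[\xi|\cG_t]=\E^\sm[\xi|\cZ_t]$, condition \eqref{e:causal} reads $\E^R[D_t\xi\chf_A]=\E^R[\E^R[D_t|\cG_t]\xi\chf_A]$. This gives (2). If $D$ is $\bbG$-adapted, so is $\langle D,Y\rangle$, and $\alpha$ can be taken $\bbG$-predictable. Together with $\E^P[V\cdot B_1]=0$, this proves (3). Item (4) follows from (2), (3) and optional stopping.
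\end{proof}

Suppose that $P\in\cA$ is admissible for $p$, and that the $\bbG$-stopping times $\tau_n$ increase and a.s.\ equal $1$ for large $n$. Then Fatou's lemma gives
\begin{equation}\label{e:fatou}
J_\eps(P,p)\le\liminf_n J_\eps(P^{\tau_n},p).
\end{equation}

\section{Constrained \sch\ bridges and equilibria}\label{s:main}
Let $\cK$ be the set of causal laws under which $Y$ is an $\bbM$-Brownian motion. For $\eps>0$, our constrained \sch\ problem is
\begin{equation}\label{e:sch}
\inf\{H(P|R^\eps):P\in\cK\},\qquad \frac{dR^\eps}{dR}\propto\exp\Big(-\frac{|V-Y_1|^2}{2\eps}\Big).
\end{equation}
The laws of $V$ and $Y_1$ are the same for all $P\in\cK$. Hence \eqref{e:sch} has the same solutions as
\[
\cS_\eps:=\sup_{P\in\cK}\Phi_\eps(P),\qquad \Phi_\eps(P):=\E^P[V\cdot Y_1]-\eps H(P|R).
\]
We also set $\Phi_0(P)=\E^P[V\cdot Y_1]$.

\begin{lemma}\label{l:bridge}
Problem \eqref{e:sch} has a unique solution $P^\eps$. It belongs to $\cA$ and is equivalent to $R$.
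\end{lemma}

\begin{proof}
The set $\cK$ is convex and closed in total variation. It contains $R$, and $H(R|R^\eps)<\infty$. By Csisz\'ar's projection theorem \cite[Theorems 2.1 and 2.2]{Csi}, there is a unique minimiser, and $H(P|R^\eps)\ge H(P|P^\eps)+H(P^\eps|R^\eps)$ for all $P\in\cK$. Taking $P=R$ gives $R\ll P^\eps$. Lemma~\ref{l:ent}(3) gives $P^\eps\in\cA$.
\end{proof}

For $P\in\cA$, let $p^P$ and $a$ be the orthogonal projections in $L^2(dt\otimes P)$ of $V$ and $\alpha$ onto the $\bbM$-predictable processes. Then $p^P_t=\E^P[V|\cM_t]$ for a.e.\ $t$. The innovation process $W=Y-\int a\,dt$ is an $\bbM$-martingale, and so an $\bbM$-Brownian motion by L\'evy's theorem. In particular, $P\in\cK$ if and only if $a=0$. We put $p^\eps:=p^{P^\eps}$. This is a pricing rule because $R\ll P^\eps$.

\begin{theorem}\label{t:main}
For every $\eps>0$, the pair $(p^\eps,P^\eps)$ is an equilibrium, with expected profit $\cS_\eps$. If $(p,P)$ is any equilibrium, then $P=P^\eps$ and $p=p^\eps$ $dt\otimes R$-a.e.
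\end{theorem}

The next two lemmas are the bounds announced in the Introduction. We use the notation $J_\eps(P,q)=\langle V-q,\alpha\rangle_P-\frac\eps2\|\alpha\|_P^2$ for any $\bbM$-predictable $q\in L^2(dt\otimes P)$.

\begin{lemma}\label{l:upper}
For $\eps>0$ and $P\in\cA$ we have $J_\eps(P,p^P)\le\cS_\eps-\frac\eps2\|a\|_P^2$.
\end{lemma}

\begin{proof}
Let $\tilde P$ be the law of $(Z,W)$ under $P$. It is causal because $W$ is $\bbG$-adapted. It lies in $\cK$ because $W$ is an $\bbM$-Brownian motion. As $W=B+\int(\alpha-a)dt$, Lemma~\ref{l:ent}(1) gives $H(\tilde P|R)\le\frac12\|\alpha-a\|_P^2$. By orthogonality,
\[
\langle V-p^P,\alpha\rangle_P=\langle V,\alpha-a\rangle_P=\E^P[V\cdot W_1],\qquad \|\alpha\|_P^2=\|\alpha-a\|_P^2+\|a\|_P^2 .
\]
Hence $J_\eps(P,p^P)\le\Phi_\eps(\tilde P)-\frac\eps2\|a\|_P^2$.
\end{proof}

\begin{lemma}\label{l:lower}
Let $\eps\ge0$, let $p$ be a pricing rule, and let $P\in\cA$ satisfy $p\cdot a\in L^1(dt\otimes P)$. Then
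\[
\sup_{P'\in\cA}J_\eps(P',p)\ge\Phi_\eps(P)-\E^P\int_0^1p_t\cdot a_t\,dt .
\]
\end{lemma}

\begin{proof}
Let $\tau_n=\inf\{t:\int_0^t|p_s|^2ds\ge n\}\wedge1$. The process $p\chf_{[0,\tau_n]}$ is $\bbM$-predictable and square integrable. Thus $P^{\tau_n}$ is admissible, and
\[
J_\eps(P^{\tau_n},p)=\E^P\int_0^{\tau_n}\Big(V\cdot\alpha_t-p_t\cdot a_t-\frac\eps2|\alpha_t|^2\Big)dt .
\]
Since $P\ll R$, we have $\tau_n=1$ for large $n$, $P$-a.s. The claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Uniqueness.} Let $(p,P)$ be an equilibrium, so that $p=p^P$ $dt\otimes P$-a.e. Lemma~\ref{l:lower} applied to $P^\eps$, and Lemma~\ref{l:upper} applied to $P$, give
\[
\cS_\eps\le J_\eps(P,p)\le\cS_\eps-\tfrac\eps2\|a\|_P^2 .
\]
Thus $a=0$, $P\in\cK$ and $\Phi_\eps(P)=J_\eps(P,p)=\cS_\eps$. Lemma~\ref{l:bridge} yields $P=P^\eps$, and then $p=p^\eps$ $dt\otimes R$-a.e.

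\emph{Existence.} The rule $p^\eps$ is rational for $P^\eps$ by definition. Moreover,
\begin{equation}\label{e:indiff}
J_\eps(P^\eps,q)=\cS_\eps\quad\text{for all $\bbM$-predictable }q\in L^2(dt\otimes P^\eps).
\end{equation}
It remains to show that $J_\eps(P,p^\eps)\le\cS_\eps$ for every admissible $P\in\cA$. By \eqref{e:fatou}, with the stopping times from the proof of Lemma~\ref{l:lower}, we may assume that $p^\eps\cdot\alpha\in L^1(dt\otimes P)$.

For $\lambda\in(0,1)$, let $P_\lambda=(1-\lambda)P^\eps+\lambda P\in\cA$ and $q^\lambda=p^{P_\lambda}$. Write $\alpha^\lambda$ and $\alpha^\eps$ for the rates of $P_\lambda$ and $P^\eps$. If $h=\xi\chf_{(s,t]}$ with $\xi$ bounded and $\bar\cG_s$-measurable, then $\langle h,\alpha\rangle_P=\E^P[\xi\cdot(Y_t-Y_s)]$, which is linear in $P$. By density,
\[
\langle h,\alpha^\lambda\rangle_{P_\lambda}=(1-\lambda)\langle h,\alpha^\eps\rangle_{P^\eps}+\lambda\langle h,\alpha\rangle_P
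\]
for all $\bar\bbG$-predictable $h\in L^2(dt\otimes P_\lambda)$. Take $h=V-q^\lambda$. Lemma~\ref{l:upper}, convexity of entropy and \eqref{e:indiff} give
\[
\cS_\eps\ge J_\eps(P_\lambda,q^\lambda)\ge(1-\lambda)\cS_\eps+\lambda J_\eps(P,q^\lambda).
\]
Therefore $J_\eps(P,q^\lambda)\le\cS_\eps$.

Since $P\ll R\ll P^\eps$, the measure $dt\otimes P$ has a density $r$ with respect to $dt\otimes P^\eps$ on the $\bbM$-predictable $\sigma$-field. By Bayes' formula,
\[
q^\lambda=(1-w_\lambda)p^\eps+w_\lambda p^P,\qquad w_\lambda=\frac{\lambda r}{1-\lambda+\lambda r}\in[0,1].
\]
As $\lambda\to0$, we have $q^\lambda\to p^\eps$ a.e., while $|q^\lambda\cdot\alpha|\le|p^\eps\cdot\alpha|+|p^P||\alpha|\in L^1(dt\otimes P)$. Dominated convergence yields $J_\eps(P,p^\eps)\le\cS_\eps$.
\end{proof}

\section{When constrained and unconstrained bridges coincide}\label{s:equiv}
\emph{From now on each $\cN_t$ is trivial.} Then $\bbM=\bbF$, and $\cK$ is the set of causal couplings of $\sm$ and $\bbW$.

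\subsection{The equilibrium bridge}
The unconstrained problem minimises $H(\cdot|R^\eps)$ over all couplings of $\sm$ and $\bbW$. Let $\nu$ be the law of $V$. By additivity of entropy, its unique solution is $\bar P^\eps=f^\eps(V,Y_1)R$, where $f^\eps\,\nu\otimes\gamma$ is the entropic optimal coupling of $\nu$ and $\gamma$ for the quadratic cost. By \cite[Theorem 4.2]{Nutz}, there are finite measurable functions $\phi^\eps,\zeta^\eps$ with
\[
f^\eps(v,y)=\exp\big((v\cdot y+\phi^\eps(v)+\zeta^\eps(y))/\eps\big).
\]

\begin{theorem}\label{t:equiv}
Let $\eps>0$. The constrained and unconstrained problems have the same value if and only if $V$ is $\cZ_t$-measurable, up to null sets, for every $t>0$. In that case $P^\eps=\bar P^\eps$.
\end{theorem}

\begin{proof}
By uniqueness, the values agree exactly when $\bar P^\eps$ is causal. Its density process is $\rho(t,Y_t,V)$, where $\rho(t,y,v)=\E f^\eps(v,y+B_{1-t})$, and it starts at $1$. If $V$ is $\cZ_t$-measurable for all $t>0$, causality follows from Lemma~\ref{l:ent}(2).

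Conversely, let $\bar P^\eps$ be causal. For $v$ in a Borel set of full $\nu$-measure, $\pi_v=f^\eps(v,\cdot)\gamma$ is a probability measure with a finite mean $m(v)$. For distinct $v,v'$ in this set,
\[
(v-v')\cdot(m(v)-m(v'))=\eps\big(H(\pi_v|\pi_{v'})+H(\pi_{v'}|\pi_v)\big)>0 .
\]
So $m$ is injective there and has a Borel inverse. Given $\cZ$ and $Y_1$, the process $Y$ is a Brownian bridge. Hence $\E^{\bar P^\eps}[Y_t|\cZ]=t\,m(V)$. By causality this variable is $\cZ_t$-measurable, and therefore so is $V$.
\end{proof}

With static information, the equilibrium of Theorem~\ref{t:main} thus has rate $\nabla_y\log\rho(t,Y_t,V)$. This is the equilibrium of \cite{Cetin}, which is consequently the only one in the sense of Definition~\ref{d:eq}.

\subsection{Bridges with a prescribed target}\label{s:target}
We turn to the setting of \cite{AC}. Let $Q$ be the law of a continuous process on $[0,1]$ with values in a Polish space. Let $\eta$ be its terminal law, and $Q^y$ its conditional law given the terminal value $y$. For a law $\mu$ whose two marginals are absolutely continuous with respect to $\eta$, put
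\[
P^\mu=\int Q^z\otimes Q^y\,\mu(dz,dy),
\]
and denote the coordinates by $(X^1,X^2)$. If $H(\mu|\eta\otimes\eta)<\infty$, additivity of entropy shows that $P^\mu$ is the unique minimiser of $H(\cdot|Q\otimes Q)$ among laws with terminal law $\mu$; see \cite{Fol}.

\begin{proposition}\label{p:equiv}
Suppose that $H(\mu|\eta\otimes\eta)<\infty$ and that the first marginal of $\mu$ is $\eta$. Then $P^\mu$ is causal from $X^1$ to $X^2$ for $\cZ_t=\sigma(X^1_1,X^1_s:s\le t)$. If $Q$ is the law of a killed diffusion as in \cite[Assumption 3.1]{AC}, then $P^\mu$ arises from $Q\otimes Q$ by adding to $X^2$ a drift of finite energy that is adapted to the insider's filtration. It therefore also solves the constrained problem of \cite{AC}.
\end{proposition}

\begin{proof}
Let $f=d\mu/d(\eta\otimes\eta)$, so that $P^\mu=f(X^1_1,X^2_1)\,Q\otimes Q$. Since $\int f(z,y)\eta(dy)=1$ for $\eta$-a.e.\ $z$, the law of $X^1$ is $Q$. The density process $D$ in the filtration $\sigma(X^1)\vee\sigma(X^2_s:s\le t)$ depends on $X^1$ only through $X^1_1$. Causality follows as in Lemma~\ref{l:ent}(2).

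In the diffusion case the martingale problem is well posed. Hence $D$ is a stochastic integral against the martingale part of $X^2$, with an integrand that is predictable for the filtration generated by $X^1_1$ and $X^2$. By Girsanov's theorem, only $X^2$ acquires a drift, and the energy of this drift is $H(P^\mu|Q\otimes Q)<\infty$.
\end{proof}

No continuity or growth condition on $f$ is needed.

\section{Limiting bridges}\label{s:limit}
\subsection{Vanishing trading costs}
The limit problem is the causal transport problem
\begin{equation}\label{e:cot}
\cS_0:=\sup_{P\in\cK}\E^P[V\cdot Y_1].
\end{equation}
Let $\hat V_t=\E^\sm[V|\cZ_t]$, and let $\hat V=\lim_{t\uparrow1}\hat V_t$ be the insider's last estimate of $V$. For $P\in\cK$, we regard $p^P_t=\E^P[V|\cF_t]$ as a continuous martingale on Wiener space. By causality, $p^P_t=\E^P[\hat V_t|\cF_t]=\E^P[\hat V|\cF_t]$ for $t<1$. Letting $t\uparrow 1$ gives
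\begin{equation}\label{e:proj}
p_1^P=\E^P[\hat V|\cF_1].
\end{equation}

\begin{theorem}\label{t:limit}
\begin{enumerate}
\item Problem \eqref{e:cot} has a solution. All solutions $P$ have the same price $p^P=:p^0$ and satisfy $p^0_1(Y)=\hat V$ $P$-a.s.
\item There is a universal constant $C$ such that, for all $\eps>0$,
\[
0\le\eps H(P^\eps|R)\le\cS_0-\cS_\eps\le C\,d^{3/4}\sqrt{\eps\,\|V-\E V\|_2}.
\]
\item As $\eps\to0$,
\[
\E^{\bbW}\sup_{t\le1}|p^\eps_t-p^0_t|^2\to0\qquad\text{and}\qquad \E^{P^\eps}|\hat V-p^0_1(Y)|^2\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\cK$ is tight. Suppose that $P_n\in\cK$ converges weakly to $P$. The marginals are fixed, so approximation by bounded continuous functions gives
\begin{equation}\label{e:prod}
\E^{P_n}[\xi(Z)k(Y)]\to\E^P[\xi(Z)k(Y)],\qquad\xi\in L^2(\sm),\ k\in L^2(\bbW).
\end{equation}
Thus $\cK$ is compact, \eqref{e:cot} is attained, and $P\mapsto p_1^P$ is continuous for the weak topology of $L^2(\bbW)$.

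(1) Let $P$ be a solution and $p=p^P$. Fix $t<1$ and a coordinate $i$, and put
\[
\xi=\hat V^i_t-p^i_t,\qquad \chi=\tfrac12\big(\sgn\xi-\E^P[\sgn\xi|\cF_t]\big)\in[-1,1].
\]
Both variables are $\cG_t$-measurable and centred given $\cF_t$. Hence $\E^P[V^i\chi]=\E^P[\xi\chi]=\frac12\E^P|\xi|$.

Let $P'$ agree with $P$ on $\bar\cG_t$. Given $\bar\cG_t$, let the increments $(Y_s-Y_t)_{s\ge t}$ have density $1+\chi\sgn(Y^i_1-Y^i_t)$ with respect to Wiener measure. Then $P'$ is causal because $\chi$ is $\cG_t$-measurable, and $Y\sim\bbW$ because $\E^P[\chi|\cF_t]=0$. By optimality of $P$,
\begin{align*}
\sqrt{\frac{1-t}{2\pi}}\;\E^P|\xi|&=\E^{P'}[V\cdot(Y_1-Y_t)]\le\E^P[V\cdot(Y_1-Y_t)]\\
&=\E^P[(p_1-p_t)\cdot(Y_1-Y_t)]\le\sqrt{d(1-t)}\,\|p_1-p_t\|_2 .
\end{align*}
Divide by $\sqrt{1-t}$ and let $t\uparrow1$. This gives $\hat V=p_1$ a.s.

The set of all $p_1^P$, with $P$ a solution, is therefore a convex subset of the sphere of radius $\|\hat V\|_2$ in $L^2(\bbW)$. It must be a single point.

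(2) The inequality $\cS_\eps\le\cS_0-\eps H(P^\eps|R)$ is immediate. For the last bound, write $\sigma=\|V-\E V\|_2$. Let $(Z,X)$ have the law of a solution of \eqref{e:cot}, and let $B$ be an independent Brownian motion. For $c\in(0,1]$, apply Lemma~\ref{l:track} below to each coordinate of $X$. We obtain a Brownian motion $Y'$, adapted to the filtration of $(X,B)$, with $\|Y'_1-X_1\|_2\le Cc\sqrt d$.

The law of $(Z,Y')$ belongs to $\cK$. By Lemma~\ref{l:ent}(1), used in the filtration $\sigma(Z,X)\vee\sigma(B_s:s\le t)$, its entropy is at most $Cd/c$. Hence
\[
\cS_0-\cS_\eps\le C\big(\sigma c\sqrt d+\eps d/c\big).
\]
If $\eps\sqrt d\le\sigma$, choose $c^2=\eps\sqrt d/\sigma$. Otherwise use $\cS_\eps\ge\Phi_\eps(R)=0$ and $\cS_0\le\sigma\sqrt d\le d^{3/4}\sqrt{\eps\sigma}$.

(3) By (2) and \eqref{e:prod}, every cluster point of $(P^\eps)$ solves \eqref{e:cot}. By (1), $p_1^\eps\to p_1^0$ weakly in $L^2(\bbW)$. By \eqref{e:proj}, $\|p_1^\eps\|_2\le\|\hat V\|_2=\|p_1^0\|_2$, so the convergence is strong. Doob's inequality gives the first limit. The second follows from $\E^{P^\eps}|\hat V-p_1^\eps|^2=\|\hat V\|_2^2-\|p_1^\eps\|_2^2\to0$.
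\end{proof}

The rate cannot be improved.

\begin{example}\label{ex:sharp}
Let $Z$ be a $d$-dimensional Brownian motion with natural filtration $(\cZ_t)$, and let $V=\int_0^1\lambda(t)\,dZ_t$ with $\lambda(t)=1+t$. Fix $P\in\cK$ and a coordinate $i$. Write $p^{P,i}=\int\Lambda\cdot dY$, and set
\[
\ell(t)=\E^P\Lambda^i_t,\qquad \Gamma(t)=\E^P|\hat V^i_t-p^{P,i}_t|^2 .
\]
Then $\E^P[V^iY^i_t]=\int_0^t\ell$ and $\Gamma'=\lambda^2-\E^P|\Lambda|^2\le\lambda^2-\ell^2$. Thus $\lambda-\ell\ge((\lambda-\ell)^2+\Gamma')/(2\lambda)$. Integrating by parts gives
\begin{equation}\label{e:ex}
\frac32-\E^P[V^iY^i_1]\ge\int_0^1\Big(\frac{(\lambda-\ell)^2}{2\lambda}+\frac{\Gamma}{2\lambda^2}\Big)dt .
\end{equation}
The coupling $Y=Z$ gives equality with both sides zero, so $\cS_0=3d/2$. Any solution has $\Gamma=0$ and $\ell=\lambda$. This forces $\Lambda=\lambda e_i$ for each $i$, and hence $Y=Z$.

Under $P^\eps$ we have $\ell(t)=\E[V^i\alpha^i_t]=\E[(\hat V^i_t-p^{\eps,i}_t)\alpha^i_t]$, so that $\ell^2\le\Gamma\,\E|\alpha^i_t|^2$. Adding the cost $\frac\eps2\E|\alpha^i_t|^2$ to the integrand in \eqref{e:ex} gives at least
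\[
\frac{(\lambda-\ell)^2}{2\lambda}+\frac{\sqrt\eps\,\ell}{\lambda}\ge\sqrt\eps-\frac\eps{2\lambda}.
\]
Therefore $\cS_0-\cS_\eps\ge d(\sqrt\eps-\frac\eps2\log2)$. Here $\|V\|_2^2=7d/3$, so for $\eps\le 1$ this matches Theorem~\ref{t:limit}(2) up to a universal constant.
\end{example}

\subsection{Targets approaching the diagonal}
We return to the notation of Section~\ref{s:target}, and let $\mu(dz,dy)=\eta(dz)\delta_z(dy)$.

\begin{proposition}\label{p:conv}
Let $\mu_n\to\mu$ weakly. Suppose that the marginals of $\mu_n$ have densities with respect to $\eta$ that tend to $1$ in $L^1(\eta)$. Then $P^{\mu_n}\to P^\mu$ weakly. If $T<1$ and, for $\eta$-a.e.\ $y$, $Q^y\ll Q$ on the paths up to time $T$, then the convergence holds in total variation on $\sigma(X^1)\vee\sigma(X^2_s:s\le T)$.
\end{proposition}

\begin{proof}
Let $\delta\le2$ be the bounded Lipschitz metric for the first claim, and the total variation distance up to time $T$ for the second. In both cases $y\mapsto Q^y$ is a measurable map into a separable metric space. In the second case this is because it takes values in $L^1(Q)$. Writing $\mu_n^1$ for the first marginal of $\mu_n$, the corresponding distance between $P^{\mu_n}$ and $P^\mu$ is at most
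\[
\|\mu_n^1-\eta\|_{TV}+\int\delta(Q^y,Q^z)\,\mu_n(dz,dy).
\]
Given $\kappa>0$, Lusin's theorem provides a compact set $K$ with $\eta(K^c)<\kappa$ on which $y\mapsto Q^y$ is uniformly continuous. Under $\mu_n$, the distance between $z$ and $y$ tends to zero in probability. Hence the integral over $K\times K$ tends to zero. The remaining part is at most $4\kappa+o(1)$.
\end{proof}

The killed diffusions of \cite{AC} are Markov and have transition densities with respect to Lebesgue measure plus a point mass at the boundary. So the absolute continuity condition holds for every $T<1$. If $k(X_T,y)$ denotes the density of $Q^y$, then $P^\mu$ has density $\int k(X^1_T,y)k(X^2_T,y)\eta(dy)$ up to time $T$, which is the function $h^0$ of \cite{AC}. Proposition~\ref{p:conv} thus strengthens \cite[Theorem 6.2]{AC}, without parts (1) and (3) of Assumption 6.1 there.

\section{Equilibria without trading costs}\label{s:zero}
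Under any strategy, $Y$ is a continuous $\bar\bbG$-semimartingale on $[0,1)$. By Stricker's theorem \cite[Chapter II]{Pro}, it is also an $\bbF$-semimartingale. We write $Y=W+A$ for its canonical decomposition in $\bbF$. Here $A$ is continuous and of locally finite variation, and $W$ is an $\bbF$-Brownian motion, which extends to $[0,1]$.

\begin{theorem}\label{t:zero}
\begin{enumerate}
\item Every pricing rule $p$ satisfies $\sup_{P\in\cA}J_0(P,p)\ge\cS_0$. Equality holds if and only if $p=p^0$ $dt\otimes\bbW$-a.e.
\item Let $(p,P)$ be an equilibrium for $\eps=0$. Then $p=p^0$ $dt\otimes\bbW$-a.e.\ and $J_0(P,p)=\cS_0$. Moreover, the law of $(Z,W)$ solves \eqref{e:cot}, and $p_t(Y)=p^0_t(W)$ $dt\otimes P$-a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The inequality follows from Lemma~\ref{l:lower} applied to $P^\eps$, since $\Phi_0(P^\eps)\to\cS_0$.

We next show that $J_0(P,p^0)\le\cS_0$ for $P\in\cA$. By \eqref{e:fatou}, we may assume that $\int_0^1|\alpha_t|^2dt\le n$. Then $dP/dR\in L^2(R)$, and Theorem~\ref{t:limit}(3) gives $J_\eps(P,p^\eps)\to J_0(P,p^0)$. By Theorem~\ref{t:main}, $J_\eps(P,p^\eps)\le\cS_\eps\le\cS_0$.

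Conversely, suppose that the supremum for $p$ equals $\cS_0$. Fix $n$, and for $\lambda>0$ put
\[
b=(p^0-p)\chf_{\{|p^0|+|p|\le n\}},\qquad Q^\lambda=\mathcal{E}\Big(\lambda\int b\cdot dY\Big)_1\bbW,\qquad W^\lambda=Y-\lambda\int b\,dt .
\]
Let $D^\eps$ be the density process of $P^\eps$, and define $P'=D^\eps_1(Z,W^\lambda)\,\sm\otimes Q^\lambda$. Under $\sm\otimes Q^\lambda$, the process $W^\lambda$ is a $\bar\bbG$-Brownian motion. Hence $P'$ has the $\bbG$-adapted density process $D_t^\eps(Z,W^\lambda)\mathcal{E}(\lambda\int b\cdot dY)_t$, and is causal.

Under $P'$ we have $(Z,W^\lambda)\sim P^\eps$. Since $\int D_1^\eps(z,\cdot)\sm(dz)=1$, we also have $Y\sim Q^\lambda$ and $\E^{P'}[V|\cF_1]=p_1^\eps(W^\lambda)$. Finally, $H(P'|R)=H(P^\eps|R)+H(Q^\lambda|\bbW)<\infty$. So $P'\in\cA$, with $a=\lambda b$, and Lemma~\ref{l:lower} gives
\[
\cS_0\ge\Phi_0(P^\eps)+\lambda\,\E^{Q^\lambda}\int_0^1\big(p^\eps_1(W^\lambda)-p_t\big)\cdot b_t\,dt .
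\]
Letting $\eps\to0$ yields $\E^{Q^\lambda}\int_0^1(p^0_1(W^\lambda)-p_t)\cdot b_t\,dt\le0$.

Now let $\lambda\to0$. Then $Q^\lambda\to\bbW$ in total variation and $W^\lambda\to Y$ uniformly. Since $W^\lambda\sim\bbW$ under $Q^\lambda$, we may approximate $p^0_1$ by bounded continuous functionals, uniformly in $\lambda$. In the limit,
\[
\E^\bbW\int_0^1|b_t|^2dt=\E^\bbW\int_0^1(p^0_1-p_t)\cdot b_t\,dt\le0 .
\]
As $n$ is arbitrary, $p=p^0$ a.e.

(2) By (1), $J_0(P,p)\ge\cS_0$, so $P$ is admissible. Let $M$ be the c\`adl\`ag version of $\E^P[V|\cF_t]$. Then $p=M_-$ $dt\otimes P$-a.e. The integral $\int M_-\cdot dY$ is a limit of Riemann sums, so it is the same in $\bbF$ and in $\bar\bbG$. Decomposing $V\cdot Y_t-\int_0^tM_-\cdot dY$ in both filtrations gives
\begin{equation}\label{e:G}
G_t:=g_t+\int_0^t(V-p_s)\cdot dB_s=V\cdot W_t-\int_0^tp_s\cdot dW_s+L_t,
\end{equation}
where $L_t=\int_0^t(V-M_{s-})\cdot dA_s$.

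Let $\tau_n=(1-1/n)\wedge\inf\{t:\int_0^t|dA_s|\ge n\}$. Since $M_-$ is the predictable projection of $V$, we have $\E^PL_{\tau_n}=0$. Both stochastic integrals in \eqref{e:G} are square integrable martingales. Hence $\E^Pg_{\tau_n}=\E^P[V\cdot W_{\tau_n}]$. The law of $(Z,W)$ belongs to $\cK$, and Fatou's lemma gives
\[
\cS_0\le J_0(P,p)\le\lim_n\E^Pg_{\tau_n}=\E^P[V\cdot W_1]\le\cS_0 .
\]
So equality holds throughout, and $p=p^0$ by (1). Theorem~\ref{t:limit}(1) gives $\hat V=p_1^0(W)$. Since $W$ is an $\bbF$-Brownian motion, $M_t=\E^P[\hat V|\cF_t]=p^0_t(W)$ for $t<1$.

For later use, note that the $g_{\tau_n}$ have a common integrable lower bound and $\E^Pg_{\tau_n}\to\E^Pg_1$. By Scheff\'e's lemma, $g_{\tau_n}\to g_1$ in $L^1(P)$.
\end{proof}

With a dynamic signal, a frictionless equilibrium need not exist. In Example~\ref{ex:sharp} it would satisfy $W=Z$. This is impossible, because $W-B$ has finite variation and $B$ is independent of $Z$. The limit price $p^0$ exists all the same.

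We now consider the \emph{classical model}, in which $\sE=\bbR^d$, $V=Z\sim\nu$ and $\cZ_0=\cZ$. By Brenier's theorem \cite{Bre}, there is a convex $u:\bbR^d\to\bbR$ such that $\nabla u$ pushes $\gamma$ to $\nu$, and the unique coupling that maximises $\E[V\cdot Y_1]$ is $V=\nabla u(Y_1)$. Let $P^0$ be the law of $(\nabla u(Y_1),Y)$ under $\bbW$. Since causality is automatic, $P^0$ is the unique solution of \eqref{e:cot}, and $P^\eps\to P^0$ weakly.

By Poincar\'e's inequality, $u\in L^2(\gamma)$. So $u_t(y)=\E u(y+B_{1-t})$ is smooth on $[0,1)\times\bbR^d$, and $p^0_t=\nabla u_t(Y_t)$. We use this version of $p^0$ on all paths. The existence part of the next theorem is due to \cite{Back,BCEL}.

\begin{theorem}\label{t:back}
Consider the classical model with $\eps=0$, and suppose that $\nu$ is not carried by an affine hyperplane. Then $(p^0,P^0)$ is an equilibrium. Every equilibrium $(p,P)$ satisfies $P=P^0$ and $p=p^0$ $dt\otimes\bbW$-a.e.
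\end{theorem}

\begin{proof}
\emph{Existence.} We check the known argument against Definition~\ref{d:eq}. Under $P^0$, the rate is $\alpha_t=\E[Y_1-Y_t|\cG_t]/(1-t)$. It satisfies $\E|\alpha_t|^2\le d/(1-t)$ and $\E[\alpha_t|\cF_t]=0$. Hence $P^0$ is admissible and $J_0(P^0,p^0)=\cS_0$.

Let $u^*$ be the convex conjugate of $u$, and let $\Delta_t=u^*(V)+u_t(Y_t)-V\cdot Y_t$. This is nonnegative because $u_t\ge u$. Under any strategy, It\^o's formula gives $g_t=\Delta_0-\Delta_t-\int_0^t(V-p^0_s)\cdot dB_s$. Localisation and Fatou's lemma yield $J_0(\cdot,p^0)\le\E\Delta_0=\cS_0$.

\emph{Uniqueness.} Let $(p,P)$ be an equilibrium. We keep the notation of the previous proof and take expectations under $P$. By Theorem~\ref{t:zero}, $p=p^0$ a.e., $V=\nabla u(W_1)$ and $M_t=\nabla u_t(W_t)$. It remains to show that $A=0$.

\emph{Step 1: $G_1=g_1+\int_0^1(V-p_t)\cdot dB_t$ is a function of $V$.} Put
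\[
s=\sgn(G_1-\E[G_1|V]),\qquad \kappa=1+\tfrac14(s-\E[s|V])\in[\tfrac12,\tfrac32],\qquad P'=\kappa P .
\]
Then $V\sim\nu$ under $P'$. By Girsanov's theorem, $B'=B-\int\beta\,dt$ is a $P'$-Brownian motion for some $\bbG$-predictable $\beta$. As $\kappa$ is bounded above and away from zero, $\|\beta\|_P<\infty$. Thus $P'$ is a strategy with rate $\alpha+\beta$. Its gain $g+\int(V-p)\cdot\beta\,dt$ is bounded below by an integrable variable and ends at $G_1-\int_0^1(V-p_t)\cdot dB'_t$. Therefore
\[
J_0(P',p)=\E[\kappa G_1]=J_0(P,p)+\tfrac14\E\big|G_1-\E[G_1|V]\big| .
\]
Optimality of $P$ proves the claim.

\emph{Step 2: an equation for $A$.} We have $\int_0^1M_t\cdot dW_t=u(W_1)-u_0(0)$. By \eqref{e:G} and the $L^1$ convergence of $g_{\tau_n}$,
\[
L_{\tau_n}\to G_1-V\cdot W_1+u(W_1)-u_0(0)\quad\text{in }L^1(P).
\]
By Step 1, this limit equals $\psi(W_1)$ for some $\psi\in L^1(\gamma)$.

Integration by parts gives $L_t=(V-M_t)\cdot A_t+N_t$, where $N=\int A\cdot dM$. Since $A$ is bounded up to $\tau_n$, we have $\E[L_{\tau_n}|\cF_t]=N_t$ on $\{\tau_n>t\}$. Letting $n\to\infty$ yields $N_t=\Psi_t(W_t)$, where $\Psi_t(y)=\E\psi(y+B_{1-t})$. The function $\Psi$ is smooth on $(0,1)\times\bbR^d$ and solves the backward heat equation. Comparing the integrands against $W$, we obtain
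\begin{equation}\label{e:A}
\nabla^2u_t(W_t)\,A_t=\nabla\Psi_t(W_t),\qquad 0<t<1 .
\end{equation}

\emph{Step 3: $A=0$.} The matrix $\nabla^2u_t(y)$ is an average of the positive semidefinite measure $\nabla^2u$ against a strictly positive kernel. If it annihilated a vector $e\ne0$, then $(\nabla^2u)e=0$. Then $e\cdot\nabla u$ would be constant, and $\nu$ would be carried by a hyperplane. So $\nabla^2u_t$ is everywhere invertible.

By \eqref{e:A}, $A_t=F(t,W_t)$ for the smooth function $F=(\nabla^2u_t)^{-1}\nabla\Psi_t$. Since $A$ has finite variation and $W_t$ has full support, $\nabla_yF\equiv0$. Hence $\nabla\Psi_t=\nabla^2u_t\,F(t)$. Applying $\partial_t+\frac12\sum_i\partial^2_{y_i}$ to both sides gives $\nabla^2u_t\,F'(t)=0$. Thus $A$ is constant, and so $A=0$. It follows that $Y=W$ and $P=P^0$.
\end{proof}

The assumption on $\nu$ is necessary. If $e\cdot V$ is constant, then a deterministic trade in the direction $e$ can be added to the equilibrium strategy, and it changes neither prices nor profits.

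\section{Tracking a Brownian motion with finite entropy}\label{s:track}
For a finite-state source, it is shown in \cite{BBEZ} that the causal transport value can be approached by couplings generated by drifts. The following lemma gives a quantitative approximation of the terminal value for a Brownian target. The strategy is of the linear filtering type used in \cite{BP}.

\begin{lemma}\label{l:track}
There is a universal constant $C$ with the following property. Let $X$ and $B$ be independent real Brownian motions, and let $c\in(0,1]$. Then there is a process $Y=B+\int\alpha\,dt$, with $\alpha$ predictable for the filtration of $(X,B)$, which is a Brownian motion in its own filtration and satisfies
\[
\|Y_1-X_1\|_2\le Cc,\qquad \E\int_0^1\alpha_t^2\,dt\le C/c .
\]
\end{lemma}

\begin{proof}
Let $\varphi(t)=(t(1-t))^{2/3}$, so that $\varphi'\in L^2$ and $1/\varphi\in L^1$. Put
\[
\Gamma(t)=\min\{t,\ c^2+c\varphi(t)\},\qquad O=\{t:\ t>c^2+c\varphi(t)\}.
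\]
On $O$ we have $t>c^2$ and $c\varphi'\le\frac23ct^{-1/3}\le1$. Outside $O$ we have $t\le c^2+ct^{2/3}$, and hence $t\le8c^2$.

Define $\Lambda=\sqrt{1-c\varphi'}$ and $k=\Lambda/\Gamma$ on $O$, and $\Lambda=k=0$ elsewhere. Then $\Lambda,k\in L^2$, $k\Gamma=\Lambda$, and $\Gamma'=1-\Lambda^2$ a.e. Let $(U,Y)$ be the Gaussian solution of the linear system
\[
dY_t=k(t)U_t\,dt+dB_t,\qquad dU_t=dX_t-\Lambda(t)\,dY_t,\qquad U_0=Y_0=0,
\]
and set $\alpha=kU$.

Both $\E U_t^2$ and $\Gamma$ solve $x'=1+\Lambda^2-2k\Lambda x$ with $x(0)=0$, so they are equal. For fixed $s$, the covariance $x(t)=\E[U_tY_{t\wedge s}]$ solves
\[
x'=-k\Lambda x+(k\Gamma-\Lambda)\chf_{\{t<s\}}=-k\Lambda x,\qquad x(0)=0,
\]
so it vanishes. Thus $U_t$ is independent of $(Y_s)_{s\le t}$. It follows that $Y$ is a martingale in its own filtration, and therefore a Brownian motion.

We have $X_1-Y_1=U_1+\int_0^1(\Lambda-1)dY$ and $|\Lambda-1|\le|\Lambda^2-1|=|\Gamma'|$. Hence
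\[
\E|X_1-Y_1|^2\le\Gamma(1)+\int_0^1|\Gamma'|^2dt\le c^2+8c^2+c^2\int_0^1|\varphi'|^2dt .
\]
Finally,
\[
\E\int_0^1\alpha_t^2\,dt=\int_O\frac{1-c\varphi'}{c^2+c\varphi}\,dt\le\frac1c\int_0^1\Big(\frac1\varphi+|\varphi'|\Big)dt .\qedhere
\]
\end{proof}

\end{document}
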